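\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\cd}{\mathcal{C}^\dagger}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\osc}{osc}

\title{Joint rotation sets and periodic words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the rotation vectors produced by arbitrary compositions of finitely many homeomorphisms of the torus isotopic to the identity. Suppose that such compositions can separate orbits at linear speed in every direction. We show that one finite composition then has a rotation set with non-empty interior, and that the convex hull of the joint rotation set is generated by periodic orbits. This is the analogue for rotation sets of the Berger--Wang identity for matrices. It fails without the hypothesis.

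As consequences, random rotation sets of such families are approximated by finite words, the convex hull of the joint rotation set varies continuously, and every group of zero entropy torus homeomorphisms isotopic to the identity has a direction in which it spreads sublinearly.
\end{abstract}

\maketitle

\section{Introduction}

Let $T=\RR^2/\ZZ^2$, and let $\HH$ be the group of homeomorphisms of $\RR^2$ which commute with integer translations. These are the lifts of the elements of $\Homeo_0(T)$. For $f\in\HH$ put $\Delta_f(x)=f(x)-x$. The \emph{rotation set} $\rho(f)$ of Misiurewicz and Ziemian \cite{MZ1} consists of all limits of vectors $\Delta_{f^{n_i}}(x_i)/n_i$ with $n_i\to\infty$. It is compact and convex. We call $f$ \emph{fat} if $\rho(f)$ has non-empty interior. The rotation set of a fat map is governed by periodic orbits: every rational interior vector is realized by one \cite{Franks}. Moreover a fat map has positive entropy \cite{LM}, and $\rho$ is continuous at such a map \cite{MZ2}.

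A rotation theory for compositions of several maps, chosen arbitrarily or at random, was recently initiated by Freijo and Tal \cite{FT}. In any such theory one must ask whether the behaviour of infinite compositions can be seen in finite ones. For matrices this is the content of the Berger--Wang identity \cite{BW} and of Kalinin's periodic approximation of Lyapunov exponents \cite{Kalinin}. For isometries of Gromov hyperbolic spaces the identity is due to Oreg\'on-Reyes \cite{OR}, see also \cite{BrF}. For rotation sets we know of no earlier result of this kind, not even one producing a single fat composition. The difficulty is that an orbit which nearly closes up under a long composition says little about the iterates of that composition.

In this paper we answer the question for finite families of torus homeomorphisms.

\subsection{Main results}
Fix a finite family $\FF=(f_1,\dots,f_k)$ in $\HH$. A \emph{word} of length $|w|=n\geq 1$ is a composition $w=f_{i_n}\circ\dots\circ f_{i_1}$. The \emph{joint rotation set} $\rho(\FF)$ consists of all limits of vectors $\Delta_{w_n}(x_n)/|w_n|$ with $|w_n|\to\infty$. It is compact and contains
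\[ \Per(\FF)=\{\, z/|w| : w \text{ a word},\ z\in\ZZ^2,\ w(x)=x+z \text{ for some } x \,\}. \]

A family of translations can have a large joint rotation set, so the size of $\rho(\FF)$ is not the right measure of complexity. We compare different orbits of the same word instead. For $u\in\RR^2$ put
\[ s_\FF(u)=\lim_{n\to\infty}\frac1n \max_{|w|=n}\ \max_{x,y}\ \langle u,\Delta_w(x)-\Delta_w(y)\rangle. \]
The limit exists by subadditivity and is a seminorm in $u$. We say that $\FF$ is \emph{spreading} if $s_\FF$ is a norm. The maximizing words may depend on both $n$ and $u$.

\begin{theorem}[Fat words]\label{thm:fat}
A finite family is spreading if and only if some word is fat.
\end{theorem}

Each ergodic measure $\nu$ on the shift $\{1,\dots,k\}^\ZZ$ has its own rotation set $\rho_\nu$. This is the limit shape of the normalized displacements along a $\nu$-typical sequence, see Section~\ref{sec:families}.

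\begin{theorem}[Periodic approximation]\label{thm:approx}
Let $\FF$ be spreading and let $\nu$ be ergodic. There are fat words $W_n$ such that $\rho(W_n)/|W_n|\to\rho_\nu$ in the Hausdorff topology.
\end{theorem}

\begin{corollary}[Berger--Wang identity]\label{cor:BW}
If $\FF$ is spreading, then
\[ \conv\rho(\FF)=\overline{\conv\Per(\FF)}. \]
The spreading families form an open subset of $\HH^k$, on which $\FF\mapsto\conv\rho(\FF)$ is continuous.
\end{corollary}

The hypothesis is needed. In Example~\ref{ex:skew} the set $\conv\rho(\FF)$ has non-empty interior, while the rotation sets of all words lie on one line.

Theorem~\ref{thm:fat} also passes information from the elements of a group to the group as a whole, in the manner of the Lie--Kolchin theorem.

\begin{corollary}[A common direction]\label{cor:kolchin}
Let $G\subset\HH$ be a subgroup or subsemigroup with no fat element. This holds, for instance, if all its elements induce zero entropy maps of $T$. Then there is $u\neq 0$ such that $s_\FF(u)=0$ for every finite family $\FF$ in $G$.
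\end{corollary}

\subsection{The role of curves}
Our proofs use the action of $\HH$ on the fine curve graph $\cd$ of $T$, which was introduced and shown to be Gromov hyperbolic by Bowden, Hensel and Webb \cite{BHW}. By a theorem of Bowden, Hensel, Mann, Militon and Webb \cite{BHMMW}, a map is fat exactly when it acts hyperbolically on $\cd$. We need a random version of this. Write $\ell(\nu)$ for the drift in $\cd$ of a $\nu$-typical composition.

\begin{theorem}[Positive drift]\label{thm:drift}
For any finite family and any ergodic $\nu$, we have $\ell(\nu)>0$ if and only if $\rho_\nu$ has non-empty interior.
\end{theorem}

For a single map, positivity is obtained from the periodic orbits of \cite{Franks}. These are not available here. We replace them with an averaging argument in the style of Gambaudo and Ghys \cite{GG}, carried out in a large cover of $T$.

The other main step converts distances in $\cd$ back into rotation vectors. We show that displacement in a rational direction is additive, up to a constant, for two maps which do not cancel in $\cd$ (Proposition~\ref{prop:additive}). The closest earlier work is that of Hensel and Le Roux \cite{HL}, who relate the rotation set of a fat map to its axis in $\cd$. Additivity also allows us to remove the convex hulls from Corollary~\ref{cor:BW} when the action is non-elementary.

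\begin{theorem}[Convexity]\label{thm:convex}
Suppose that two words act hyperbolically on $\cd$ with disjoint pairs of fixed points at infinity. Then $\rho(\FF)$ is convex and equals $\overline{\Per(\FF)}$.
\end{theorem}

One fat word is not enough for convexity, see Example~\ref{ex:star}.

\subsection{Further questions}
We treat only finite families, that is, cocycles over a full shift which depend on one coordinate. It would be interesting to know what happens for H\"older cocycles, and for homological rotation sets in higher genus. We also do not know whether the sublinear spreading in Corollary~\ref{cor:kolchin} is in fact bounded when $s_\FF$ is not identically zero.

\subsection{Outline}
Section~\ref{sec:background} collects background. In Section~\ref{sec:crossing} we prove the additivity of displacement, and in Section~\ref{sec:drift} we prove Theorem~\ref{thm:drift}. In Section~\ref{sec:closing} we construct the approximating words and prove Theorem~\ref{thm:convex}. Section~\ref{sec:spreading} contains the proofs of Theorems~\ref{thm:fat} and~\ref{thm:approx}, the corollaries, and the examples.

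\section{Background}\label{sec:background}

\subsection{Hyperbolic spaces}
We refer to \cite{Vaisala} for hyperbolic spaces which need not be proper. We write $(x|y)_z$ for the Gromov product and drop the subscript when $z$ is the basepoint $o$. The constant $\delta$ is chosen so that
\[ (x|z)\geq\min\{(x|y),(y|z)\}-\delta \]
for all points and all basepoints. We often use the identity
\begin{equation}\label{eq:identity}
(x|y)_z+(x|z)_y=d(y,z),
\end{equation}
and the fact that a change of basepoint alters a Gromov product by at most the distance between the basepoints.

\begin{definition}
A sequence of isometries $g_n$ is \emph{aligned} if $g_no\to\xi^+$ and $g_n^{-1}o\to\xi^-$ for two distinct boundary points $\xi^\pm$.
\end{definition}

The following is standard.

\begin{lemma}\label{lem:powers}
If $(g_n)$ is aligned, then $g_n$ is hyperbolic for large $n$, and $g_n^{\pm j}o\to\xi^\pm$ uniformly in $j\geq1$.
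\end{lemma}

\begin{proof}
For $g=g_n$ the number $r=(go|g^{-1}o)$ stays bounded, while $\lambda=d(o,go)\to\infty$. Assume $\lambda>2r+2\delta$. If $(g^{-1}o|g^jo)\leq r+\delta$, then \eqref{eq:identity} gives
\[ (go|g^{j+1}o)\geq\lambda-r-\delta>r+\delta, \]
and hence $(g^{-1}o|g^{j+1}o)\leq r+\delta$. By induction both inequalities hold for all $j\geq1$. The displayed one gives the uniform convergence. The other gives $d(o,g^{j+1}o)\geq d(o,g^jo)+\lambda-2r-2\delta$, so $g$ is hyperbolic. The same argument applies to $g^{-1}$.
\end{proof}

\subsection{The fine curve graph}
By a \emph{curve} we mean an essential simple closed curve in $T$. The vertices of $\cd$ are the curves. Two are adjacent if they are disjoint or cross in exactly one point. We write $d$ for the distance and fix a smooth curve $o$ as basepoint. A \emph{chain} is a sequence of smooth curves in which consecutive ones are disjoint or meet transversely in one point. Note that every curve is disjoint from a nearby smooth curve.

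\begin{theorem}[{\cite[Theorem~3.8, Remark~3.2, Section~5.2]{BHW}}]\label{thm:BHW}
The graph $\cd$ is hyperbolic. There is a constant $\kappa$ such that smooth curves $\alpha,\beta$ are joined by a chain with at most $\kappa d(\alpha,\beta)+\kappa$ steps.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3, Lemmas~2.7 and~4.5]{BHMMW}}]\label{thm:BHMMW}
\
\begin{enumerate}
\item A map $f\in\HH$ is fat if and only if it acts hyperbolically on $\cd$.
\item If $\alpha$ and $\beta$ meet in $N$ points, then $d(\alpha,\beta)\leq 2N+2$.
\item If $\alpha$ and $\beta$ are isotopic and a lift of $\beta$ to $\RR^2$ meets at most $N$ lifts of $\alpha$, then $d(\alpha,\beta)\leq N+1$.
\end{enumerate}
\end{theorem}

\subsection{Rotation sets of families}\label{sec:families}
The support function of a compact set $K\subset\RR^2$ is $h_K(u)=\max_{v\in K}\langle u,v\rangle$. Support functions of uniformly bounded sets are equicontinuous. So Hausdorff convergence of uniformly bounded convex sets can be tested on primitive vectors $u\in\ZZ^2$.

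For $f\in\HH$ let $D(f)=\conv\Delta_f(\RR^2)$ and $M_u(f)=h_{D(f)}(u)$. Then
\[ M_u(gf)\leq M_u(g)+M_u(f),\qquad M_u(f^{-1})=M_{-u}(f), \]
and $h_{\rho(f)}(u)=\lim M_u(f^n)/n=\inf M_u(f^n)/n$. Adding $j$ letters to the ends of a word $w$ moves $D(w)$ by $O(j)$ in the Hausdorff metric.

Let $\sigma$ be the shift on $\Omega=\{1,\dots,k\}^\ZZ$, and put $w_n(\omega)=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}$. Consider the skew product $(\omega,x)\mapsto(\sigma\omega,f_{\omega_0}(x))$ on $\Omega\times T$. An invariant probability measure $\mu$ has rotation vector $\int\Delta_{f_{\omega_0}}(x)\,d\mu$. For an ergodic measure $\nu$ on $\Omega$, let $\rho_\nu$ be the set of rotation vectors of the invariant measures projecting to $\nu$. It is compact and convex. The next lemma is a standard variational principle.

\begin{lemma}\label{lem:variational}
\
\begin{enumerate}
\item For $\nu$-almost every $\omega$ we have $D(w_n(\omega))/n\to\rho_\nu$.
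\item $h_{\rho(\FF)}(u)=\inf_n\frac1n\max_{|w|=n}M_u(w)=\max_\nu h_{\rho_\nu}(u)$.
\item $s_\FF(u)=\max_\nu\big(h_{\rho_\nu}(u)+h_{\rho_\nu}(-u)\big)$.
\end{enumerate}
The maxima are taken over ergodic measures.
\end{lemma}

\begin{proof}
By Kingman's theorem, $M_u(w_n(\omega))/n$ converges almost surely and in $L^1$ to a constant. This constant bounds $\langle u,v\rangle$ for all $v\in\rho_\nu$. Choose $x_n(\omega)$ realizing $M_u(w_n(\omega))$. Push $\nu$ forward by $\omega\mapsto(\omega,x_n(\omega))$ and average the result over $n$ iterates of the skew product. Any limit of these averages is invariant, projects to $\nu$, and attains the bound. This proves (1).

The first equality in (2) is subadditivity, and (1) gives $h_{\rho_\nu}\leq h_{\rho(\FF)}$. For the converse, take a limit of empirical measures along maximizing orbit segments, and then an ergodic component which does at least as well. Its projection to $\Omega$ is ergodic. The same argument on $\Omega\times T\times T$ proves (3).
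\end{proof}

Kingman's theorem also shows that $d(o,w_n(\omega)o)/n$ converges almost surely and in $L^1$ to a constant. This is the drift $\ell(\nu)$.

\section{Crossing Estimates}\label{sec:crossing}

In this section we show that two curves pointing in different directions at infinity cross everywhere: any long arc of the first meets any long arc of the second. For a smooth curve $\beta$ and a compact embedded arc $X\subset T$, let $n_\beta(X)$ be the number of lifts of $\beta$ met by a lift of $X$.

\subsection{Curves avoiding an arc}
Subgraphs of curves avoiding a given set were studied in \cite{BHW2}. We include a proof of the version of quasiconvexity that we need.

\begin{lemma}\label{lem:quasiconvex}
There is a constant $q$ with the following property. If the smooth curves $V,V'$ are disjoint from an arc $X$, then every point of a geodesic $[V,V']$ is within $q$ of a smooth curve disjoint from $X$.
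\end{lemma}

\begin{proof}
Join $V$ to $V'$ by a chain as in Theorem~\ref{thm:BHW}. Choose a smooth closed disc $E$ which contains $X$ in its interior, misses $V$ and $V'$, and has boundary in general position with respect to the chain.

If a curve of the chain meets $E$, then one of its arcs outside $E$ is non-zero in $H_1(T,E)$. Close this arc up inside a collar of $\partial E$ that misses $X$. Each closing arc runs inwards to some depth, along the collar, and out again, and we use distinct depths for distinct curves. Two closing arcs then meet at most twice. So consecutive curves now meet at most three times, and are at distance at most $8$.

Thus any two smooth curves $V,V'$ missing $X$ are joined by a sequence of such curves with at most $\kappa d(V,V')+\kappa$ steps, each of size at most $8$. Take such a sequence with as few steps as possible. By minimality the same bound holds between any two of its terms, so it is a quasi-geodesic with universal constants. The Morse lemma finishes the proof.
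\end{proof}

The next lemma says that an arc which can be avoided along a long enough part of a ray must be short.

\begin{lemma}\label{lem:short}
Let $\alpha,A_1,A_2,\dots$ be smooth curves with $d(\alpha,A_j)\to\infty$, and let $C>0$. There are integers $J$ and $R$ with the following property. If $X$ is an arc, and each of $\alpha,A_1,\dots,A_J$ is within distance $C$ of a smooth curve disjoint from $X$, then $n_\alpha(X)\leq R$.
\end{lemma}

\begin{proof}
After increasing $C$, we may assume that each $A_j$ is transverse to $\alpha$. Let $L\geq\kappa C+\kappa$ be an integer. For each integer $m\geq0$ choose $j(m)$ with $d(\alpha,A_{j(m)})>2L+m+3$, and put
\[ N_m=\max\{1,\#(\alpha\cap A_{j(m)})\},\qquad F(m)=2L\big(N_m(m+2)+1\big)+2. \]

\begin{claim}\label{claim:descent}
Let $\alpha=B_0,\dots,B_i$ be a chain with $1\leq i\leq L$ and $n_{B_i}(X)\leq m$. Suppose that a chain with at most $L$ steps joins $A_{j(m)}$ to a curve $\gamma$ disjoint from $X$. Then $n_{B_l}(X)\leq F(m)$ for some $l<i$.
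\end{claim}

The lemma follows from the claim. Start with a chain from $\alpha$ to a curve disjoint from $X$, and with $m_0=0$. Put $m_{r+1}=F(m_r)$. After at most $L$ applications of the claim we reach $B_0$. So $J=\max_{r<L}j(m_r)$ and $R=m_L$ will do.

To prove the claim, choose coordinates on $T$ in which $B_i$ is the horizontal circle through $0$. If $B_{i-1}$ meets $B_i$, we also arrange that $B_{i-1}$ is vertical. Some lift $\tilde X$ of $X$ lies in the strip $\Sigma=\RR\times[0,m+1]$. A \emph{spanning arc} of a curve is a subarc of one of its lifts which joins the two boundary lines of $\Sigma$ and has its interior inside the open strip.

If a curve $\beta$ has no spanning arc, then the heights of the points on a lift of $\beta$ fill an interval of length less than $m+2$. Hence $\beta$ is isotopic to $B_i$, we have $d(\beta,B_i)\leq m+3$ by Theorem~\ref{thm:BHMMW}(3), and $n_\beta(X)\leq 2m+3\leq F(m)$. So we are done unless $B_0,\dots,B_{i-1}$ all have spanning arcs. Assume that they do. In particular $B_{i-1}$ is vertical. By the choice of $j(m)$, every curve in the chain from $A_{j(m)}$ to $\gamma$ also has a spanning arc. Choose one spanning arc for each curve in the sequence
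\[ B_{i-1},\dots,B_0,A_{j(m)},\dots,\gamma. \]
This sequence has at most $2L$ steps, and consecutive curves meet in at most $N_m$ points.

A spanning arc $\tau$ injects into the annulus $\Sigma/\ZZ$. Indeed, a subarc from a point $p$ to a distinct horizontal integer translate of $p$ would attain every height attained by the lift. It would therefore contain both endpoints of $\tau$, which is absurd. A point of $T$ has at most $m+2$ preimages in $\Sigma/\ZZ$. So if $\tau,\tau'$ are consecutive spanning arcs, then $\tau'$ meets at most $N_m(m+2)$ of the translates $\tau+(t,0)$, $t\in\ZZ$.

For a compact connected set $Z\subset\Sigma$, let $\osc Z$ be the length of its projection to the horizontal axis. The set $Z$ meets every translate of $\tau$ whose projection lies in the interior of that of $Z$. Hence if $Z$ meets at most $K$ translates, then
\[ \osc Z\leq\osc\tau+K+1. \]
The first spanning arc has $\osc=0$, and $\tilde X$ meets no translate of the last. Therefore $\osc\tilde X\leq F(m)-1$. As $B_{i-1}$ is vertical, this gives $n_{B_{i-1}}(X)\leq F(m)$.
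\end{proof}

\begin{proposition}[Long arcs cross]\label{prop:cross}
Let $\xi^+\neq\xi^-$ be points of $\partial\cd$ and let $\alpha$ be a smooth curve. There are neighbourhoods $\Nb^\pm$ of $\xi^\pm$ and an integer $R$ with the following property. If $X$ and $Y$ are subarcs of curves $U\in\Nb^+$ and $V\in\Nb^-$, and both $n_\alpha(X)$ and $n_\alpha(Y)$ exceed $R$, then $X\cap Y\neq\emptyset$.
\end{proposition}

\begin{proof}
Start with neighbourhoods so small that $(U|V)_\alpha\leq r$ for all $U\in\Nb^+$ and $V\in\Nb^-$, for some $r$. Choose smooth curves $A_j^\pm\to\xi^\pm$ such that, for each $j$, the curve $A^\pm_j$ is within $C_1$ of $[\alpha,U]$ whenever $U$ is close enough to $\xi^\pm$. Here $C_1$ depends only on $\delta$. To find $A_j^\pm$, take a smooth curve next to the point at distance $j$ along a geodesic from $\alpha$ to a curve very close to $\xi^\pm$.

Suppose that $X$ and $Y$ are disjoint. They then lie in disjoint discs, so some smooth curve $\gamma$ misses both. One of $(U|\gamma)_\alpha$ and $(\gamma|V)_\alpha$ is at most $r+\delta$. By symmetry assume it is the first. Let $U'$ be a smooth curve disjoint from $U$, and hence from $X$. Then $[\alpha,U]$ lies in the $C_2$-neighbourhood of $[U',\gamma]$, where $C_2$ depends only on $r$ and $\delta$. By Lemma~\ref{lem:quasiconvex}, every point within $C_1$ of $[\alpha,U]$ is within $C=C_1+C_2+q$ of a smooth curve disjoint from $X$.

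The constant $C$ is unaffected by shrinking $\Nb^\pm$. Take $J$ and $R$ from Lemma~\ref{lem:short} for this $C$, large enough for both sequences $(A_j^\pm)$. Shrink $\Nb^\pm$ so that $A_1^\pm,\dots,A_J^\pm$ are within $C_1$ of every geodesic from $\alpha$ to a curve in $\Nb^\pm$. Lemma~\ref{lem:short} then gives $n_\alpha(X)\leq R$.
\end{proof}

\subsection{Additivity of displacement}

\begin{proposition}\label{prop:additive}
Let $\xi^+\neq\xi^-$ be points of $\partial\cd$ and let $u\in\ZZ^2$ be primitive. There are neighbourhoods $\Nb^\pm$ of $\xi^\pm$ and a constant $C$ such that
\[ M_u(gf)\geq M_u(g)+M_u(f)-C \]
for all $f,g\in\HH$ with $fo\in\Nb^+$ and $g^{-1}o\in\Nb^-$.
\end{proposition}

\begin{proof}
Put $H=\langle u,\cdot\rangle$ and $L=H^{-1}(0)$. The lines $H^{-1}(t)$, $t\in\ZZ$, are the lifts of a smooth curve $\alpha$. Let $R$ be given by Proposition~\ref{prop:cross}. If $\Nb^\pm$ are small enough, then that proposition applies to $U=f\alpha$ and $V=g^{-1}\alpha$, and both curves are at distance more than $R+10$ from $\alpha$. By Theorem~\ref{thm:BHMMW}(3), the function $H$ then varies by more than $R+1$ on $f(L)$ and on $g^{-1}(L)$.

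For $t\in\ZZ$, the maximum of $H$ on $f(\{H\leq t\})$ is attained on the boundary, so it equals $t+\max_{f(L)}H$. Applying this with $t=\lceil H(x)\rceil$ gives the first of the inequalities
\[ \max_{f(L)}H\geq M_u(f)-1,\qquad \min_{g^{-1}(L)}H\leq -M_u(g)+1. \]
The second is the first applied to $g^{-1}$ and $-u$.

Let $\tilde X\subset f(L)$ start at a maximum of $H$ and stop when $H$ has first dropped by $R+1$. Let $\tilde Y\subset g^{-1}(L)$ start at a minimum and stop when $H$ has first risen by $R+1$. Neither arc contains a full period, so they project to embedded arcs of $U$ and $V$. Each meets more than $R$ lifts of $\alpha$. Hence there are $z\in\ZZ^2$ and $p\in\tilde X\cap(\tilde Y+z)$, and
\[ H(z)=H(p)-H(p-z)\geq M_u(f)+M_u(g)-2R-4. \]
The point $g(p)$ lies on $gf(L)$ and on $L+z$. Therefore $M_u(gf)\geq H(z)$.
\end{proof}

\begin{corollary}\label{cor:aligned}
Let $(W_n)$ be an aligned sequence of words. Then $W_n$ is fat for large $n$, and the Hausdorff distance between $\rho(W_n)$ and $D(W_n)$ is $o(|W_n|)$.
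\end{corollary}

\begin{proof}
Fatness follows from Lemma~\ref{lem:powers} and Theorem~\ref{thm:BHMMW}(1). Fix a primitive $u$. By Lemma~\ref{lem:powers}, for large $n$ we may apply Proposition~\ref{prop:additive} to $f=W_n^j$ and $g=W_n$ for every $j\geq1$. Summing over $j$ gives
\[ M_u(W_n)-C\leq h_{\rho(W_n)}(u)\leq M_u(W_n). \]
Since $W_no$ goes to infinity, so does $|W_n|$. Dividing by $|W_n|$ gives the result.
\end{proof}

\section{Positive Drift}\label{sec:drift}

In this section we prove Theorem~\ref{thm:drift}. The idea is that, seen in a suitable large cover, three orbits with non-collinear velocities spend most of their time tracing out one particular pseudo-Anosov braid. A quasimorphism adds up these contributions.

\subsection{A quasimorphism on triples}
By a \emph{triple} we mean an ordered triple $P=(P_0,P_1,P_2)$ of distinct points of $T$. Fix a triple $P^*$ and a horizontal circle $\alpha^*$ missing it. Let $\Gamma$ be the group of isotopy classes, relative to $P^*$, of elements of $\Homeo_0(T)$ which fix $P^*$ pointwise. It acts on the usual curve graph of $T-P^*$, whose metric we denote by $d_3$.

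Let $Q$ be the space of triples modulo translation, with coordinates $q_i=P_i-P_0=(a_i,b_i)$ for $i=1,2$. The Birman exact sequence identifies $\Gamma$ with $\pi_1(Q)$. Let $e_1,e_2$ be the standard basis, and consider the path
\begin{equation}\label{eq:linear}
t\mapsto(q_1+te_1,\ q_2+te_2),\qquad t\in[0,1].
\end{equation}
It is a loop in $Q$ as long as none of $b_1$, $a_2$ and $a_1+b_1-a_2-b_2$ is an integer. The set of such starting points is connected, being homeomorphic to $S^1\times(0,1)^3$. So all these loops define the same conjugacy class in $\Gamma$. Let $\theta$ be an element of it. We call a triple \emph{$\eta$-generic} if the three numbers above are at distance at least $\eta$ from $\ZZ$. In that case the three points stay at least $\eta/2$ apart along \eqref{eq:linear}.

We use the following result of Bestvina and Fujiwara. The upper bound holds because their quasimorphism is a difference of two counting functions, each bounded by the displacement of the basepoint.

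\begin{theorem}[{\cite[Propositions~5, 6 and~11]{BF}}]\label{thm:BF}
Let $\gamma_0\in\Gamma$ be pseudo-Anosov, and suppose that no positive power of $\gamma_0$ is conjugate in $\Gamma$ to a negative power. Then there are a homogeneous quasimorphism $\varphi\colon\Gamma\to\RR$ and a constant $C$ such that $\varphi(\gamma_0)=1$ and $|\varphi(\gamma)|\leq C(d_3(\alpha^*,\gamma\alpha^*)+1)$ for all $\gamma\in\Gamma$.
\end{theorem}

This applies to $\theta$. The three marked points have rotation vectors $0,e_1,e_2$, which are not collinear, so $\theta$ is pseudo-Anosov by \cite{LM}. (Its mapping torus is the complement of the Borromean rings.) The displacements of $P_1$ and $P_2$ relative to $P_0$ define a homomorphism $\Gamma\to\ZZ^4$ which is non-zero on $\theta$, and this gives the condition on powers. Fix the resulting $\varphi$ and $C$, and let $D$ be the defect of $\varphi$.

For each triple $P$, choose a horizontal circle $\alpha_P$ missing $P$, and a map $\psi_P\in\Homeo_0(T)$ taking $P$ to $P^*$ and $\alpha_P$ to $\alpha^*$. For $f\in\Homeo_0(T)$ let $[f]_P\in\Gamma$ be the class of $\psi_{fP}f\psi_P^{-1}$, and put
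\[ \Phi(f,P)=\varphi([f]_P),\qquad e(f,P)=d_3(\alpha^*,[f]_P\,\alpha^*). \]
Thus $e(f,P)$ is the distance from $\alpha_{fP}$ to $f\alpha_P$ in the curve graph of $T-fP$. Since $[gf]_P=[g]_{fP}[f]_P$, the function $e$ is subadditive, and
\begin{equation}\label{eq:cocycle}
|\Phi(gf,P)-\Phi(g,fP)-\Phi(f,P)|\leq D,\qquad |\Phi|\leq C(e+1).
\end{equation}

\begin{lemma}\label{lem:triples}
There is a constant $C_0$ such that the following hold for every triple $P$.
\begin{enumerate}
\item $e(f,P)\leq C_0(d(o,fo)+1)$ for all $f\in\Homeo_0(T)$.
\item If $f$ is the end of an isotopy from the identity during which each point of $P$ stays within $1/10$ of its initial position, then $e(f,P)\leq2$.
\item Let $P$ be $\eta$-generic and let $m\geq1$ be an integer. Let $(f_t)_{0\leq t\leq m}$ be an isotopy from the identity along which the relative positions, lifted to $\RR^2$, satisfy $|q_i(t)-q_i(0)-te_i|\leq\eta/10$ for $i=1,2$. Then $\Phi(f_m,P)\geq m-C_0$.
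\end{enumerate}
\end{lemma}

\begin{proof}
(1) The distance in $\cd$ from $\alpha_{fP}$ to $f\alpha_P$ is at most $d(o,fo)$ plus a constant. Replace $f\alpha_P$ by a nearby smooth parallel curve, join it to $\alpha_{fP}$ by a chain, and perturb the chain off $fP$. Consecutive curves meet at most once, so they are at distance at most $2$ in the curve graph of $T-fP$.

(2) Some horizontal circle $\beta$ misses all three trajectories. By isotopy extension, $f\beta$ is isotopic to $\beta$ in $T-fP$. Horizontal circles are pairwise equal or disjoint, so $e(f,P)\leq2$.

(3) Follow $f_m$ by a translation returning the first point to $P_0$, and then by a motion of size at most $\eta/10$ returning the other two points to $P_1$ and $P_2$. Call the composition of these two corrections $g$. Then $e(g,f_mP)\leq3$ by (2). The loop in $Q$ traced by the whole isotopy is homotopic, along straight lines, to the $m$-th power of \eqref{eq:linear}. Thus $[gf_m]_P$ is conjugate to $\theta^m$, and $\Phi(gf_m,P)=m$. Now \eqref{eq:cocycle} gives $\Phi(f_m,P)\geq m-D-4C$.
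\end{proof}

\subsection{Proof of Theorem~\ref{thm:drift}}
If $\rho_\nu$ has empty interior, we argue as in the deterministic case \cite{BHMMW}. Let $u$ be primitive and let $\alpha$ be the linear curve orthogonal to $u$. Theorem~\ref{thm:BHMMW}(3) gives $d(\alpha,w\alpha)\leq M_u(w)+M_{-u}(w)+2$. Hence $\ell(\nu)\leq h_{\rho_\nu}(u)+h_{\rho_\nu}(-u)$. For a segment or a point, the infimum of the right hand side over primitive $u$ is zero. So $\ell(\nu)=0$.

Now suppose that $\rho_\nu$ has non-empty interior. The ergodic components of a measure over $\nu$ also lie over $\nu$. So there are three ergodic measures over $\nu$ whose rotation vectors $v_0,v_1,v_2$ are not collinear. Let $\mu$ be their relatively independent joining over $\nu$. It is an invariant measure on $\Omega\times T\times T\times T$.

Fix a path in $\HH$ from the identity to each $f_i$. A point $(\omega,x_0,x_1,x_2)$ then gives three continuous trajectories $p_i\colon[0,\infty)\to\RR^2$. They satisfy $|p_i(t)-p_i(t')|\leq K(|t-t'|+1)$ for a constant $K$. Almost surely $p_i(t)/t\to v_i$, and in particular the $x_i$ are distinct.

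\smallskip\noindent\emph{Passing to a cover.}
For a large integer $N$, choose integer vectors within distance $1$ of $N(v_1-v_0)$ and of $N(v_2-v_0)$. Let $\Lambda$ be the lattice they span, and let $A$ be the linear map sending them to $e_1$ and $e_2$. Then $\|A\|=O(1/N)$. The map $A$ identifies the cover $\RR^2/\Lambda$ with $T$, on which a word $w$ acts by $\hat w=AwA^{-1}$.

Elevations to this cover of consecutive curves in a chain meet in at most $[\ZZ^2:\Lambda]$ points. By Theorems~\ref{thm:BHW} and~\ref{thm:BHMMW}(2), the distance $d(o,\hat wo)$ is therefore bounded by an affine function of $d(o,wo)$. With Lemma~\ref{lem:triples}(1) we obtain a constant $C_N$ such that, for all words and triples,
\begin{equation}\label{eq:upper}
\Phi(\hat w,P)\leq C_N(d(o,wo)+1).
\end{equation}

Each $z=(z_1,z_2)\in(\ZZ^2/\Lambda)^2$ gives a moving triple in the cover,
\[ P^z(t)=\big(Ap_0(t),\ A(p_1(t)+z_1),\ A(p_2(t)+z_2)\big) \bmod\ZZ^2. \]
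Divide time into \emph{windows} $[jmN,(j+1)mN]$. Let $\Phi_j(z)$ be the value of $\Phi$ on the map $\hat w$ of the $j$-th window and the triple $P^z(jmN)$. We make three observations.

\begin{enumerate}
\item[(a)] For large $N$ we have $|\Phi_j(z)|\leq C_1m$, where $C_1$ is independent of $m$ and $N$. Indeed, points move a distance $O(1/N)$ in unit time in the cover. So a window can be cut at integer times into $O(m)$ pieces to which Lemma~\ref{lem:triples}(2) applies.

\item[(b)] Fix $\eta>0$ and $m$. Call a window \emph{regular} if, after rescaling time by $N$, the relative positions along it satisfy the inequalities of Lemma~\ref{lem:triples}(3). This does not depend on $z$. By invariance of $\mu$, all windows are regular with the same probability. This probability tends to $1$ as $N\to\infty$, since almost surely $\sup_{t\leq mN}|p_i(t)-p_i(0)-tv_i|=o(N)$.

\item[(c)] For large $N$, and at any time $t$, the proportion of $z$ for which $P^z(t)$ is not $\eta$-generic is at most $9\eta$. Indeed, $A\ZZ^2/\ZZ^2$ is an $O(1/N)$-dense subgroup of $T$. So each of the three numbers in the definition is uniformly distributed on a coset of a finite subgroup of $\RR/\ZZ$ whose order tends to infinity with $N$.
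\end{enumerate}

\smallskip\noindent\emph{Averaging.}
Choose $\eta$ with $10\eta(1+C_1)\leq\frac12$, and then $m\geq2(C_0+D+1)$. Finally choose $N$ so large that (a) and (c) hold and a window is irregular with probability at most $\eta$.

Let $I_n$ be the number of irregular windows among the first $n$. If the $j$-th window is regular and $P^z(jmN)$ is $\eta$-generic, then $\Phi_j(z)\geq m-C_0$. In every case $\Phi_j(z)\geq(m-C_0)-(1+C_1)m$. Sum over $j<n$, average over $z$, and use \eqref{eq:cocycle} and \eqref{eq:upper}. This yields
\[ C_N\big(d(o,w_{nmN}(\omega)o)+1\big)\geq n(m-C_0-D)-(9\eta n+I_n)(1+C_1)m. \]
The integral of the right hand side with respect to $\mu$ is at least $n(m/2-C_0-D)\geq n$. Hence $\ell(\nu)\geq 1/(mNC_N)>0$. \qed

\section{Closing Words}\label{sec:closing}

By Corollary~\ref{cor:aligned}, the displacements of an aligned sequence of words survive iteration. In this section we produce such sequences.

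\subsection{Typical words}

\begin{proposition}\label{prop:closing}
Let $\nu$ be ergodic. Suppose that $\ell(\nu)>0$ or that some word is fat. Then there is an aligned sequence of words $W_n$ with $D(W_n)/|W_n|\to\rho_\nu$.
\end{proposition}

\begin{proof}[Proof when $\ell=\ell(\nu)>0$]
Put $x_n(\omega)=w_n(\sigma^{-n}\omega)o$ and $y_n(\omega)=w_n(\omega)^{-1}o$. Both sequences take steps of bounded size. By Kingman's theorem for $\sigma^{-1}$ and $\sigma$, almost surely both are at distance $\ell n+o(n)$ from $o$. So $(x_n|x_{n+1})\geq\ell n-o(n)$. Summing in a visual metric shows that $x_n$ converges to a boundary point $\xi^+(\omega)$, with $(x_n|\xi^+(\omega))\geq\ell n-o(n)$. The same holds for $y_n$ and a point $\xi^-(\omega)$.

We have $d(x_n,y_n)=d(o,w_{2n}(\sigma^{-n}\omega)o)$, and so $(x_n|y_n)/n\to0$ in probability. Equality of $\xi^+(\omega)$ and $\xi^-(\omega)$ would force $(x_n|y_n)\geq\ell n-o(n)$. Hence these points are almost surely distinct.

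By Egorov's theorem there are a set $E$ of positive measure and numbers $c_m\to\infty$ such that $(x_m|x_n)\geq c_m$ on $E$ for all $n\geq m$. By Poincar\'e recurrence, almost every $\omega\in E$ has times $n_j\to\infty$ with $\sigma^{n_j}\omega\in E$ and $\sigma^{n_j}\omega\to\omega$. Choose such an $\omega$ for which $\xi^\pm(\omega)$ are distinct and Lemma~\ref{lem:variational}(1) holds. Put $W_j=w_{n_j}(\omega)$.

Then $W_j^{-1}o=y_{n_j}(\omega)\to\xi^-(\omega)$, while $W_jo=x_{n_j}(\sigma^{n_j}\omega)$. The point $x_m$ depends on finitely many coordinates. So for fixed $m$ and large $j$ we have $x_m(\sigma^{n_j}\omega)=x_m(\omega)$, and hence $(W_jo|x_m(\omega))\geq c_m$. It follows that $W_jo\to\xi^+(\omega)$.
\end{proof}

\begin{proof}[Proof when $\ell(\nu)=0$]
Let $g$ be a fat word. It is hyperbolic, with fixed points $\xi^\pm$. Consider the words
\[ a_n=w_n(\omega),\qquad b_n=w_n(\sigma^n\omega),\qquad c_n=b_na_n. \]
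Note that $b_n$ has the same law as $a_n$. So we can pass to a subsequence and choose $\omega$ such that each of the three words $w$ satisfies $D(w)/|w|\to\rho_\nu$ and moves $o$ a distance at most $r_n$, where $1\leq r_n=o(n)$.

Choose integers $k_n=o(n)$ with $k_n/r_n\to\infty$. Dropping the index $n$, put $p=g^ko$, $q=g^{-k}o$ and $\lambda=d(o,p)=d(o,q)$. Then $\lambda/r\to\infty$, and $(p|q)$ stays bounded.

For large $n$, one of the words $w\in\{a,b,c\}$ satisfies $(wp|q)\leq\lambda/2$. Suppose not. The inequalities for $b$ and $c$ give $(bap|bp)\geq\lambda/2-\delta$, and so $(ap|p)\geq\lambda/2-\delta-r$. Together with the inequality for $a$ this gives $(p|q)\geq\lambda/2-2\delta-r$, a contradiction.

For this $w$ put $W=g^kwg^k$. By \eqref{eq:identity},
\[ (Wo|p)=\lambda-(wp|q)\geq\lambda/2,\qquad (W^{-1}o|q)=\lambda-(w^{-1}q|p)\geq\lambda/2-r. \]
Hence $W^{\pm1}o\to\xi^\pm$. We added only $o(n)$ letters to $w$, so $D(W)/|W|\to\rho_\nu$.
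\end{proof}

\subsection{Arbitrary words}
With two independent hyperbolic words we can close up any sequence. This is the familiar device of Abels, Margulis and Soifer \cite{AMS}.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $g_1,g_2$ be the two words, with fixed points $\xi_1^\pm$ and $\xi_2^\pm$. The products $(g_1^ko|g_2^ko)$, $k\in\ZZ$, are bounded. So there is a constant $C$ such that, for any $x$ and $k$, one of $(x|g_1^ko)$ and $(x|g_2^ko)$ is at most $C$.

Let $w_n$ be words with $|w_n|\to\infty$, and choose $k=k_n\to\infty$ with $k_n=o(|w_n|)$. For $w=w_n$, pick $j$ with $(w^{-1}o|g_j^ko)\leq C$. Then pick $i$ with $(wg_j^ko|g_i^{-k}o)\leq C$. The inequality $(y|p)\leq(y|p)_x+(x|p)$ holds in every metric space. With $x=w^{-1}o$ it gives $(w^{-1}g_i^{-k}o|g_j^ko)\leq2C$. So for $W_n=g_i^kwg_j^k$, the identity \eqref{eq:identity} shows that
\[ (W_no|g_i^ko)\to\infty\qquad\text{and}\qquad(W_n^{-1}o|g_j^{-k}o)\to\infty. \]
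Along a subsequence on which $i$ and $j$ are constant, $(W_n)$ is aligned, with limits $\xi_i^+$ and $\xi_j^-$.

By Corollary~\ref{cor:aligned}, any limit of points of $D(w_n)/|w_n|$ is a limit of points of $\rho(W_n)/|W_n|$ with $W_n$ fat. By Franks's theorem it lies in $\overline{\Per(\FF)}$. In particular $\rho(\FF)=\overline{\Per(\FF)}$.

Now let $v,v'\in\rho(\FF)$, and let $(W_n)$ and $(W_n')$ be the corresponding aligned sequences. Consider
\[ w_n=(W_n')^{|W_n|}\circ(W_n)^{|W_n'|}, \]
whose two factors have the same length. Since $\xi_i^+\neq\xi_j^-$ for all $i$ and $j$, Lemma~\ref{lem:powers} allows us to apply Proposition~\ref{prop:additive} to these factors. For every primitive $u$ we get
\[ \liminf_n M_u(w_n)/|w_n|\geq\tfrac12\langle u,v+v'\rangle. \]
So $\frac12(v+v')$ is a limit of points of $D(w_n)/|w_n|$, and it lies in $\rho(\FF)$ by the previous paragraph. As $\rho(\FF)$ is closed, it is convex.
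\end{proof}

\section{Spreading Families}\label{sec:spreading}

A family can be spreading even if no $\rho_\nu$ has interior, because different sequences may shear in different directions. We treat this case by a direct construction, and then assemble the main results.

\subsection{Two transverse segments}

\begin{lemma}\label{lem:segments}
Suppose that $\rho_{\nu_1}$ and $\rho_{\nu_2}$ are non-degenerate segments which are not parallel. Then some word is fat.
\end{lemma}

\begin{proof}
Choose linear coordinates in which the segments are $c_1+[-1,1]\times\{0\}$ and $c_2+\{0\}\times[-1,1]$. Put $\varepsilon=1/1000$. Let $g_i$ be a $\nu_i$-typical word of large length $n$, and rescale the plane by $1/n$. The image of $\ZZ^2$ is then $\varepsilon$-dense. By Lemma~\ref{lem:variational}(1), the periodic function $(\delta_1,\delta_2)=\Delta_{g_1}-c_1$ satisfies
\[ |\delta_2|\leq\varepsilon,\qquad \max\delta_1\geq1-\varepsilon,\qquad \min\delta_1\leq-1+\varepsilon. \]
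The same holds for $g_2$ with the axes exchanged.

Let $S(z)$ be the square of side $1/10$ centred at $z$. An arc \emph{crosses} it vertically if it lies in the square and joins the top to the bottom, and similarly horizontally.

\begin{claim}
If $V$ crosses $S(z)$ vertically and $|t|\leq1/2$, then a subarc of $g_1(V)$ crosses $S(z+c_1+(t,0))$ horizontally.
\end{claim}

Choose $p$ with $\delta_1(p)\geq1-\varepsilon$. Take the horizontal ray going right from $g_1(p)$. Its preimage starts at $p$, stays within $2\varepsilon$ of the height of $p$, and escapes to the right. Let $B$ be the initial part of this preimage, up to the first time it is $1/5$ to the right of $p$. No point of $B$ is more than $1/5$ to the right of $p$, and no point of $g_1(B)$ is to the left of $g_1(p)$. So $\delta_1\geq3/4$ on $B$.

Let $S'\subset S(z)$ be the rectangle of points within $1/40$ of the height of $z$. A subarc $V'$ of $V$ crosses $S'$ vertically. Translate $B$ by a lattice vector so that it starts within $\varepsilon$ of $z-(1/10,0)$. A subarc of this translate crosses $S'$ horizontally, and so it meets $V'$. Thus $\delta_1\geq3/4$ at some point of $V'$. By symmetry $\delta_1\leq-3/4$ at another. Hence $g_1(V')$ reaches at least $7/10$ to each side of $z+c_1$, while staying within $1/40+\varepsilon$ of its height. This proves the claim.

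The claim also holds for $g_2$ with the axes exchanged. Fix $v\in c_1+c_2+[-\frac12,\frac12]^2$. By induction, if $V$ crosses $S(0)$ vertically, then a subarc of $(g_2g_1)^j(V)$ crosses $S(jv)$ vertically for every $j$. So $v$ lies in the rescaled rotation set of $g_2g_1$, which therefore has non-empty interior.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
If $w$ is fat, then $|w|\,s_\FF(u)\geq h_{\rho(w)}(u)+h_{\rho(w)}(-u)>0$ for all $u\neq0$.

Conversely, let $\FF$ be spreading. If some $\rho_\nu$ has non-empty interior, then $\ell(\nu)>0$ by Theorem~\ref{thm:drift}. Proposition~\ref{prop:closing} and Corollary~\ref{cor:aligned} then give a fat word. Otherwise every $\rho_\nu$ is a point or a segment. By Lemma~\ref{lem:variational}(3), some $\rho_{\nu_1}$ is a non-degenerate segment. Applying the same statement to a vector $u$ orthogonal to this segment gives a second one, $\rho_{\nu_2}$, which is not parallel to it. Now use Lemma~\ref{lem:segments}.
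\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
By Theorem~\ref{thm:fat} there is a fat word, so Proposition~\ref{prop:closing} applies to every $\nu$. The words it provides have the required properties by Corollary~\ref{cor:aligned}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BW}]
For every word we have $\rho(w)/|w|\subset\rho(\FF)$. So Theorem~\ref{thm:approx} and Lemma~\ref{lem:variational}(2) give
\begin{equation}\label{eq:sup}
h_{\rho(\FF)}(u)=\sup_{w\text{ fat}}\frac{h_{\rho(w)}(u)}{|w|}.
\end{equation}
For fat $w$, Franks's theorem gives $\rho(w)/|w|\subset\overline{\Per(\FF)}$. This proves the identity.

The rotation set is continuous at fat maps \cite{MZ2}. So the existence of a fat word is an open condition, and \eqref{eq:sup} shows that $h_{\rho(\FF)}(u)$ is lower semicontinuous at spreading families. It is upper semicontinuous everywhere, being an infimum of continuous functions by Lemma~\ref{lem:variational}(2).
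\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kolchin}]
By Theorem~\ref{thm:fat}, the kernel of the seminorm $s_\FF$ is a non-zero subspace of $\RR^2$ for each finite family $\FF$ in $G$. Enlarging $\FF$ can only shrink this kernel. So a kernel of minimal dimension is contained in all the others. The remark on entropy follows from \cite{LM}.
\end{proof}

\subsection{Examples}

\begin{example}[Failure without spreading]\label{ex:skew}
Choose $-1/10<a_-<0<a_+<1/10$ with $1,a_+,a_-$ rationally independent. Let $\FF$ consist of the two maps
\[ f_\pm(x,y)=(x+a_\pm,\ y+\sin2\pi x). \]
Every word has the form $(x,y)\mapsto(x+a,y+\psi(x))$, with $a$ irrational and $\psi$ of mean zero. By unique ergodicity its rotation set is a single point of the horizontal axis. Also $\Per(\FF)$ is empty.

On the other hand, start at $x=1/4$, apply $f_+$ whenever $x\leq1/4$, and apply $f_-$ otherwise. Then $x$ stays within $1/10$ of $1/4$, so each step raises $y$ by more than $4/5$. Thus $\rho(\FF)$ contains $(a_\pm,0)$ and a vector of height at least $4/5$. Here $s_\FF$ vanishes exactly on the horizontal axis. So Corollary~\ref{cor:BW} can fail as soon as $s_\FF$ has a one-dimensional kernel.
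\end{example}

\begin{example}[Failure of convexity]\label{ex:star}
By \cite{Kwapisz} there is $g\in\HH$ whose rotation set is the triangle with vertices $(1,0)$, $(0,1)$ and $(-1,-1)$. The family $\FF=(g,g^{-1})$ is spreading. Its words of length $n$ are powers $g^j$ with $|j|\leq n$, so $\rho(\FF)=\rho(g)\cup-\rho(g)$. This set contains $(1,0)$ and $(1,1)$, but not their midpoint.
\end{example}

\begin{thebibliography}{BHMMW}

\bibitem[AMS]{AMS} H.~Abels, G.~Margulis and G.~Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem[BW]{BW} M.~Berger and Y.~Wang, \emph{Bounded semigroups of matrices}, Linear Algebra Appl. 166 (1992), 21--27.

\bibitem[BF]{BF} M.~Bestvina and K.~Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002), 69--89.

\bibitem[BHMMW]{BHMMW} J.~Bowden, S.~Hensel, K.~Mann, E.~Militon and R.~Webb, \emph{Rotation sets and actions on curves}, Adv. Math. 408 (2022); arXiv:2104.11217.

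\bibitem[BHW1]{BHW} J.~Bowden, S.~Hensel and R.~Webb, \emph{Quasi-morphisms on surface diffeomorphism groups}, J. Amer. Math. Soc. 35 (2022), 211--231.

\bibitem[BHW2]{BHW2} J.~Bowden, S.~Hensel and R.~Webb, \emph{Towards the boundary of the fine curve graph}, preprint (2024).

\bibitem[BrF]{BrF} E.~Breuillard and K.~Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021), 317--391.

\bibitem[Fr]{Franks} J.~Franks, \emph{Realizing rotation vectors for torus homeomorphisms}, Trans. Amer. Math. Soc. 311 (1989), 107--115.

\bibitem[FT]{FT} C.~Freijo and F.~Tal, \emph{Rotation sets for random compositions of $\mathbb{T}^2$ homeomorphisms}, arXiv:2510.11989.

\bibitem[GG]{GG} J.-M.~Gambaudo and \'E.~Ghys, \emph{Commutators and diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems 24 (2004), 1591--1617.

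\bibitem[HL]{HL} S.~Hensel and F.~Le~Roux, \emph{Rotation sets and axes in the fine curve graph for torus homeomorphisms}, arXiv:2509.26156.

\bibitem[Ka]{Kalinin} B.~Kalinin, \emph{Liv\v{s}ic theorem for matrix cocycles}, Ann. of Math. 173 (2011), 1025--1042.

\bibitem[Kw]{Kwapisz} J.~Kwapisz, \emph{Every convex polygon with rational vertices is a rotation set}, Ergodic Theory Dynam. Systems 12 (1992), 333--339.

\bibitem[LM]{LM} J.~Llibre and R.~MacKay, \emph{Rotation vectors and entropy for homeomorphisms of the torus isotopic to the identity}, Ergodic Theory Dynam. Systems 11 (1991), 115--128.

\bibitem[MZ1]{MZ1} M.~Misiurewicz and K.~Ziemian, \emph{Rotation sets for maps of tori}, J. London Math. Soc. 40 (1989), 490--506.

\bibitem[MZ2]{MZ2} M.~Misiurewicz and K.~Ziemian, \emph{Rotation sets and ergodic measures for torus homeomorphisms}, Fund. Math. 137 (1991), 45--52.

\bibitem[OR]{OR} E.~Oreg\'on-Reyes, \emph{Properties of sets of isometries of Gromov hyperbolic spaces}, Groups Geom. Dyn. 12 (2018), 889--910.

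\bibitem[V]{Vaisala} J.~V\"ais\"al\"a, \emph{Gromov hyperbolic spaces}, Expo. Math. 23 (2005), 187--231.

\end{thebibliography}

\end{document}
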